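\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Degree counting for large prescribed mass]{Degree counting and shadow system for the nonlinear Schr\"odinger equation: large prescribed mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of $-\Delta u+\lambda u=u^p$ with prescribed mass $\int_\Omega u^2=\rho$ and Dirichlet condition on a bounded domain $\Omega\subset\R^N$. If $\Omega$ is a ball and $p\ge1+4/N$, there is no solution of large mass. We show that the topology of $\Omega$ removes this barrier, with no symmetry assumption. For $p=1+4/N$ we compute the Leray--Schauder degree at every non-critical mass. It equals $\binom{k-\chi(\Omega)}{k}$ when $\rho$ lies between $k$ and $k+1$ soliton masses. For Sobolev subcritical $p>1+4/N$ we find infinitely many positive solutions of every mass, provided $H^m(\Omega;\mathbb Z)\neq0$ for some $m>N-4/(p-1)$. This includes the cubic equation on every smooth three-dimensional domain with a cavity.
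\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a smooth bounded domain in $\R^N$, $N\ge2$. Let $\rho>0$ and $1<p<p^*$, where $p^*=\frac{N+2}{N-2}$ for $N\geq3$ and $p^*=\infty$ for $N=2$. We look for a function $u$ and a number $\lambda\in\R$ such that
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
-\Delta u+\lambda u=u^p,\quad u>0\quad\text{in }\Omega,\\[2pt]
u=0\ \text{ on }\partial\Omega,\qquad \int_\Omega u^2=\rho .
\end{array}\right.
\end{equation}
Such a pair gives a standing wave $e^{i\lambda t}u$ of the focusing Schr\"odinger equation, and $\rho$ is its conserved mass. For $p=3$ the problem describes an attractive Bose--Einstein condensate with a given number of particles, see \cite{gse,ntv}.

Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^p$ in $\R^N$, and set
\[
Q_\omega(x)=\omega^{\frac1{p-1}}Q(\sqrt\omega\,x),\qquad \rho_0=\int_{\R^N}Q^2,\qquad s=N-\frac4{p-1}.
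\]
Then $\int Q_\omega^2=\omega^{-s/2}\rho_0$, and $p<p^*$ means $s<2$. If $s<0$, minimization solves \eqref{1.1} for every $\rho$. In the mass critical case $s=0$ and the mass supercritical case $s>0$ this fails, as Noris, Tavares and Verzini showed.

\medskip
\noindent{\bf Theorem A.} (\cite{ntv}) {\em Let $\Omega$ be the unit ball. If $s=0$, then \eqref{1.1} is solvable if and only if $\rho<\rho_0$. If $s>0$, then \eqref{1.1} is solvable if and only if $\rho$ does not exceed a certain finite threshold.}
\medskip

On general domains with $s\ge0$, Pierotti and Verzini \cite{pv} found solutions of small mass and proved that a bound on the Morse index forces a bound on the mass. They reached large masses with sign-changing solutions in balls and rectangles. The concentrating solutions of \cite{ppvv} have mass near $0$ if $s>0$ and near $\rho_0$ if $s=0$. With a suitable potential in $\R^2$, masses near multiples of $\rho_0$ are obtained in \cite{lpwy}. In \cite{bqz} the domain is taken large in terms of the mass. On a round annulus with $p<5$ one can minimize among radial functions. To our knowledge it has remained open whether \eqref{1.1} can be solved for large prescribed $\rho$ on a fixed domain without symmetry. This is the problem we address.

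Our model is the degree theory of equations with exponential nonlinearity. Chen and Lin \cite{cl} computed the degree of the mean field equation. For the $SU(3)$ Toda system, Lin, Wei and Yang \cite{lwy} proceeded in three steps. They proved concentration, which gives a priori bounds away from critical parameters. They identified the jump of the degree at a critical parameter with the degree of a limiting problem, the {\em shadow system}. Finally they deformed that system until it decoupled, so that its degree became a product to which the Poincar\'e--Hopf theorem applies. For recent developments see \cite{llwyz,hwz}. We carry this scheme over to \eqref{1.1}.

We begin with $s=0$. Here we allow a potential $V\in C(\overline\Omega)$:
\begin{equation}\label{1.2}
-\Delta u+(V+\lambda)u=u^{1+\frac4N},\quad u>0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=0,\qquad\int_\Omega u^2=\rho .
\end{equation}
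The set of critical masses is $\Sigma=\{\rho_0,2\rho_0,3\rho_0,\dots\}$.

\begin{theorem}\label{th1.1}
If $\rho\notin\Sigma$, all solutions of \eqref{1.2} satisfy $|\lambda|+\|u\|_\infty\le C$, where $C$ depends only on $\Omega$, $\rho$ and an upper bound for $\|V\|_\infty$.
\end{theorem}

So the Leray--Schauder degree $d_\rho$ of \eqref{1.2} is defined for $\rho\notin\Sigma$. The precise definition is given in Section 3. Let $\chi(\Omega)$ be the Euler characteristic, and define $b_k$ by the generating function
\begin{equation}\label{1.3}
(1-z)^{\chi(\Omega)-1}=\sum_{k\ge0}b_kz^k,\qquad\text{that is,}\qquad b_k=\prod_{j=1}^k\frac{j-\chi(\Omega)}{j}.
\end{equation}

\begin{theorem}\label{th1.2}
If $k\rho_0<\rho<(k+1)\rho_0$ with an integer $k\ge0$, then $d_\rho=b_k$. In particular, if $\chi(\Omega)\le0$, then \eqref{1.2} has a solution for every $\rho\notin\Sigma$ and every $V$.
\end{theorem}

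When $s>0$, a solution with $k$ peaks has mass close to $k\rho_0\lambda^{-s/2}$. Every mass can then be reached by concentration, but the number of peaks must tend to infinity with $\lambda$. We solve the corresponding shadow system under a topological condition. Let $m(\Omega)$ be the largest integer $m$ with $H^m(\Omega;\mathbb Z)\ne0$.

\begin{theorem}\label{th1.3}
Suppose $1+\frac4N<p<p^*$ and $m(\Omega)>s$. Then for every $\rho>0$ problem \eqref{1.1} has infinitely many solutions. More precisely, for every large integer $k$ it has a solution with $k$ peaks and $\lambda=(1+o(1))(k\rho_0/\rho)^{2/s}$.
\end{theorem}

The condition $m(\Omega)>s$ holds for all $p<p^*$ if $m(\Omega)\ge2$, and for $p<1+\frac4{N-1}$ if $m(\Omega)=1$. If $\partial\Omega$ is disconnected, then $m(\Omega)=N-1$ by Alexander duality. This gives the following consequences.

\begin{corollary}
Let $\Omega\subset\R^2$ be not simply connected. If $p=3$, then \eqref{1.1} has a solution for every $\rho\notin\Sigma$. If $3<p<5$, it has infinitely many solutions for every $\rho>0$.
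\end{corollary}

\begin{corollary}
Let $N\ge3$ and let $\partial\Omega$ be disconnected. Then \eqref{1.1} has infinitely many solutions for every $p\in(1+\frac4N,p^*)$ and every $\rho>0$.
\end{corollary}

\begin{remark}
By Theorem A, some assumption on $\Omega$ is necessary. We do not decide solvability when $s=0$ and either $\rho\in\Sigma$ or $b_k=0$, nor when $s>0$ and $m(\Omega)\le s$.
\end{remark}

Several further ideas come from earlier work. To decouple the peaks in Theorem \ref{th1.2} we insert a Morse function in the equation, in the spirit of Witten \cite{w}. Interpolation of Green operators and product formulas obtained by localization appear for Toda systems in \cite{hwz}. Concerning Theorem \ref{th1.3}, a given mass was divided among many bumps by Ackermann and Weth \cite{aw} for periodic potentials. A reduction with a growing number of peaks was carried out by Lin, Ni and Wei \cite{lnw} for the Neumann problem. For fixed $k$ and without a mass constraint, $k$-peak solutions on domains with nontrivial homology are due to Dancer and Yan \cite{dy}. Our linking argument is modelled on that of del Pino, Kowalczyk and Musso \cite{dkm}.

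Section 2 treats concentration and proves Theorem \ref{th1.1}. The degree is computed in Section 3. In Section 4 we derive the shadow system for $s>0$, and in Section 5 we prove Theorem \ref{th1.3}. The estimates behind the reduction are postponed to Section 6.

\section{Concentration and a priori estimate}
We use the following classical facts.
\begin{itemize}
\item[(F1)] Every positive solution of $-\Delta u+\omega u=u^p$ in $\R^N$, $\omega>0$, that tends to $0$ at infinity is a translate of $Q_\omega$. The function $Q$ is comparable to $(1+|x|)^{-\frac{N-1}2}e^{-|x|}$, and $|\nabla Q|\le CQ$ \cite{gnn,k}.
\item[(F2)] The bounded solutions of $-\Delta\phi+\phi=pQ^{p-1}\phi$ are the linear combinations of $\partial_1Q,\dots,\partial_NQ$ \cite{k,nt}.
\item[(F3)] The equation $-\Delta u=u^p$ has no bounded positive solution in $\R^N$, or in a half-space with zero boundary values \cite{gs}.
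\item[(F4)] The equation $-\Delta u+\omega u=u^p$ has no positive $H^1_0$ solution in a half-space \cite{el}.
\end{itemize}

In this section and the next, $p=1+4/N$. Let $\e>0$ and let $W\in C(\overline\Omega)$ be positive. For a smooth open set $G\subset\Omega$, let $R_Gf$ be the solution of $-\e^2\Delta v+Wv=f$ in $G$ with $v=0$ on $\partial G$, extended by zero. The deformation in Section 3 leads to the equation
\begin{equation}\label{2.1}
v=(1-t)R_\Omega(v_+^p)+tR_G(v_+^p),\qquad 0\le t\le1 .
\end{equation}
Its solutions are nonnegative and satisfy $-\e^2\Delta v+Wv=v^p$ in $G$.

\begin{lemma}\label{le2.1}
Let $\e_n\to0$, $W_n\to W>0$ in $C(\overline\Omega)$, and $0<\delta^{p-1}\le\frac12\min W$. Let $v_n$ solve \eqref{2.1} with data $\e_n,W_n,t_n$, and let $\e_n^{-N}\int v_n^2$ be bounded. Assume that $G=\Omega$, or that $v_n\le\delta$ outside a fixed compact subset of $G$. Then, along a subsequence, there are $j\ge0$ and points $x_n^i\to x^i\in\overline\Omega$, $1\le i\le j$, with the following properties. Their distances from each other and from $\partial G$, divided by $\e_n$, tend to infinity. Moreover $v_n(x_n^i+\e_n\,\cdot)\to Q_{W(x^i)}$ in $C^1_{\rm loc}$, and
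\begin{equation}\label{2.2}
v_n(x)\le C\sum_{i=1}^je^{-c|x-x_n^i|/\e_n},\qquad \e_n^{-N}\int_\Omega v_n^2\to j\rho_0 .
\end{equation}
\end{lemma}

\begin{proof}
If $\|v_n\|_\infty\to\infty$, rescaling at a maximum point contradicts (F3). So $v_n$ is bounded.

Suppose $v_n(y_n)\ge2^{\frac1{2(p-1)}}\delta=:\delta'$. A subsequence of $v_n(y_n+\e_n\,\cdot)$ converges to a bounded positive $L^2$ solution of $-\Delta v+\omega v=v^p$, where $\omega=\lim W(y_n)$, either in $\R^N$ or in a half-space with zero boundary values. By elliptic estimates the limit belongs to $H^1$ and tends to zero at infinity. By (F4) and (F1) it is a translate of $Q_\omega$, and its mass is $\rho_0$ because $s=0$.

We select such sequences one after another, at mutual distances much larger than $\e_n$. The mass bound stops the process after $j$ steps. After recentring, $\{v_n\ge\delta'\}$ is contained in $\bigcup_iB(x_n^i,R\e_n)$ for some fixed $R$.

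The function $\bar v_n=R_\Omega(v_n^p)$ is bounded, and $\bar v_n\ge v_n$. Outside these balls $v_n^{p-1}\le 2^{-1/2}\min W$, so there $-\e_n^2\Delta\bar v_n+c^2\bar v_n\le0$ with $c^2=\frac14\min W$. Comparison gives the first part of \eqref{2.2}. The second follows by dominated convergence.
\end{proof}

\noindent{\em Proof of Theorem \ref{th1.1}.} Let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair of $\Omega$, with $\varphi_1>0$. Testing with $\varphi_1$ gives $\lambda>-\lambda_1-\|V\|_\infty$. Suppose $\lambda\to+\infty$ along a sequence of solutions. Put $\e=\lambda^{-1/2}$ and $v=\e^{N/2}u$. Then $v$ solves \eqref{2.1} with $G=\Omega$ and $W=1+\e^2V$, and $\e^{-N}\int v^2=\rho$. Lemma \ref{le2.1} gives $\rho\in\Sigma$, a contradiction. So $\lambda$ is bounded. For bounded $\lambda$, rescaling and (F3) bound all positive solutions, whatever their mass. \hfill$\square$
\medskip

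The next lemma gives the shadow system for \eqref{2.1}. The equations for the different peaks are uncoupled.

\begin{lemma}\label{le2.2}
In Lemma \ref{le2.1}, assume also that $W_n\to W$ in $C^1(\overline\Omega)$. Then
\begin{equation}\label{2.3}
\nabla W(x^i)=0
\end{equation}
whenever $x^i\in G$. If $G=\Omega$, $W_n=W\in C^2(\overline\Omega)$ and $\partial_\nu W>0$ on $\partial\Omega$, where $\nu$ is the outer normal, then every $x^i$ lies in $\Omega$.
\end{lemma}

\begin{proof}
We drop the index $n$. The tensor
\[
S=\e^2\nabla v\otimes\nabla v-\Big(\frac{\e^2}2|\nabla v|^2+\frac W2v^2-\frac{v^{p+1}}{p+1}\Big)\mathrm{Id}
\]
satisfies $\operatorname{div}S=-\frac12v^2\nabla W$ in $G$. Let $X$ be a $C^1$ vector field, compactly supported in $G$ unless $G=\Omega$. Then
\begin{equation}\label{2.4}
\int_GS:DX=\frac12\int_Gv^2\,X\cdot\nabla W+\frac{\e^2}2\int_{\partial\Omega}(\partial_\nu v)^2\,X\cdot\nu .
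\end{equation}
The corresponding tensor of $Q_\omega$ is divergence free and decays exponentially, so its integral over $\R^N$ vanishes. By \eqref{2.2} and gradient estimates, the left side of \eqref{2.4} is therefore $o(\e^N)$. The first term on the right is
\[
\tfrac12\e^N\Big(\rho_0\sum_iX(x^i)\cdot\nabla W(x^i)+o(1)\Big).
\]
Taking $X$ supported near a point $x^i\in G$ gives \eqref{2.3}. For the last claim take $X=\nabla W$. Both terms on the right of \eqref{2.4} are then nonnegative, so $\nabla W(x^i)=0$ for every $i$. This excludes $x^i\in\partial\Omega$.
\end{proof}

\section{Deformation and degree counting formula}
On $C(\overline\Omega)$ we define, with Dirichlet boundary conditions,
\[
T_\lambda u=\big(-\Delta+(V+\lambda)_+\big)^{-1}\big(u_+^p+(V+\lambda)_-u_+\big),\qquad\theta(u)=\rho-\int_\Omega u^2,
\]
where $a_\pm=\max(\pm a,0)$. By the maximum principle, the solutions of \eqref{1.2} are exactly the zeros of
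\[
(u,\lambda)\mapsto\big(u-T_\lambda u,\ \theta(u)\big).
\]
This map is a compact perturbation of the identity of $C(\overline\Omega)\times\R$. For $\rho\notin\Sigma$ we let $d_\rho$ be its degree on a large ball. By Theorem \ref{th1.1}, $d_\rho$ does not depend on $V$, so we take $V=0$.

We next define the degree of the solutions with $j$ peaks. Let
\[
O_j=\Big\{v\in C(\overline\Omega):\ \Big|\e^{-N}\int v^2-j\rho_0\Big|<\frac{\rho_0}2\Big\},\qquad c_j=\deg\big(v-R_\Omega(v_+^p),O_j,0\big).
\]
Here and below the fixed points under consideration are bounded, and intersection with a large ball is understood. By Lemma \ref{le2.1} there is no fixed point on $\partial O_j$ for small $\e$, uniformly for $W$ in a compact family of positive functions. Hence, for small $\e$, the number $c_j$ depends neither on $\e$ nor on $W$. The only fixed point in $O_0$ is $0$, so $c_0=1$. We set
\[
\Xi_\Omega(z)=\sum_{j\ge0}c_jz^j .
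\]
Identities between such series are proved one coefficient at a time, so $\e$ may depend on $j$.

\begin{lemma}\label{le3.1}
If $k\rho_0<\rho<(k+1)\rho_0$, then $d_\rho=c_0+\dots+c_k$.
\end{lemma}

\begin{proof}
Let $\lambda<-\lambda_1$. If $u=T_\lambda u+t\varphi_1$ with $t\ge0$, testing with $\varphi_1$ gives $u=0$ and $t=0$. So $0$ is the only fixed point of $T_\lambda$, and the total degree of $\mathrm{Id}-T_\lambda$ is zero. Fixed points are bounded locally uniformly in $\lambda$. Hence the total degree is zero for every $\lambda$.

Take $\Lambda>\lambda_1$ so large that \eqref{1.2} has no solution with $|\lambda|\ge\Lambda$, and work in $|\lambda|<\Lambda+1$. Put $\tilde\theta=\max(\theta,\Lambda-\lambda)$. At the fixed points of $T_{\pm(\Lambda+1)}$, the functions $\theta$ and $\tilde\theta$ are nonzero and have the same sign. A linear homotopy therefore replaces $\theta$ by $\tilde\theta$ without changing the degree.

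At a zero of the new map we have $\lambda\ge\Lambda$ and $\theta\le0$. Hence $\theta<0$ and $\lambda=\Lambda$, and $\tilde\theta=\Lambda-\lambda$ nearby. It follows that
\[
d_\rho=-\deg(\mathrm{Id}-T_\Lambda,\{\theta<0\},0)=\deg(\mathrm{Id}-T_\Lambda,\{\theta>0\},0).
\]
With $\e=\Lambda^{-1/2}$ and $v=\e^{N/2}u$, the operator $T_\Lambda$ becomes $R_\Omega(v_+^p)$ with $W=1$. For large $\Lambda$, Lemma \ref{le2.1} shows that its fixed points with $\theta>0$ are exactly those in $O_0\cup\dots\cup O_k$.
\end{proof}

Thus $c_k$ is the jump of the degree at $k\rho_0$. We compute all the jumps at once by decoupling.

\begin{lemma}\label{le3.2}
There are series $\Xi_0,\dots,\Xi_N\in1+z\mathbb Z[[z]]$, independent of $\Omega$, with the following property. If $W$ is a positive Morse function on $\overline\Omega$ with $\partial_\nu W>0$ on $\partial\Omega$, then
\begin{equation}\label{3.1}
\Xi_\Omega=\prod_{\nabla W(q)=0}\Xi_{\operatorname{ind}q},
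\end{equation}
where $\operatorname{ind}q$ is the Morse index of $q$.
\end{lemma}

\begin{proof}
Around the critical points $q$ choose small balls $B_q\subset\subset\Omega$ with disjoint closures. Let $B_q'$ be the concentric balls of half the radius, and put $G=\bigcup B_q$, $G'=\bigcup B_q'$. With $\delta$ as in Lemma \ref{le2.1}, set
\[
O_j'=\{v\in O_j:\ v<\delta\text{ on }\overline\Omega\setminus G'\}.
\]
By Lemma \ref{le2.2} and \eqref{2.2}, for small $\e$ all fixed points of $R_\Omega(v_+^p)$ in $O_j$ lie in $O_j'$.

Now consider solutions of \eqref{2.1} in the closure of $O_j'$, with $t\in[0,1]$ and $\e\to0$. Since $Q_\omega(0)^{p-1}\ge\omega$, their peaks lie in $G'$. By \eqref{2.3} the peaks converge to the centres $q$. Then \eqref{2.2} shows that these solutions are not on $\partial O_j'$. So \eqref{2.1} is an admissible homotopy, and
\[
c_j=\deg\big(v-R_G(v_+^p),O_j',0\big).
\]
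The operator $R_G$ takes values in the direct sum of the spaces $C_0(B_q)$ of continuous functions on $\overline B_q$ that vanish on $\partial B_q$. It acts separately on the summands. Let $c_l(q)$ be the degree of $v-R_{B_q}(v_+^p)$ on
\[
\{v\in C_0(B_q)\cap O_l:\ v<\delta\text{ outside }B_q'\}.
\]
By the same two lemmas it is well defined for small $\e$, and independent of small $\e$ and $\delta$. Also $c_0(q)=1$. The reduction, additivity and product properties of the degree give
\[
\Xi_\Omega=\prod_q\Big(\sum_{l\ge0}c_l(q)z^l\Big).
\]

It remains to see that $c_l(q)$ depends only on $l$ and $\operatorname{ind}q$. The homotopy above, with $\Omega$ replaced by $B_q$ and $G$ by a smaller concentric ball, shows that it is independent of the radius. It is invariant under translations. By \eqref{2.3} it is also invariant under deformations of $W$ through positive functions whose only critical point in $\overline B_q$ is $q$. On a small ball we deform $W$ linearly to its second order Taylor polynomial, and then move the constant term to $1$. Finally we use that the nondegenerate symmetric matrices of a given index form a path connected set.
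\end{proof}

\noindent{\em Proof of Theorem \ref{th1.2}.} Fix $W$ as in Lemma \ref{le3.2}, and let $0\le i<N$. Near a regular point we can modify $W$ so as to create exactly two new critical points, nondegenerate and of indices $i$ and $i+1$ \cite[Lemma 8.2]{m}. Adding a constant keeps $W$ positive. The left side of \eqref{3.1} does not change, and all factors are invertible. Hence $\Xi_i\Xi_{i+1}=1$. By the Poincar\'e--Hopf theorem,
\[
\Xi_\Omega=\Xi_0^{\sum_q(-1)^{\operatorname{ind}q}}=\Xi_0^{\chi(\Omega)} .
\]
For the unit ball, Theorem A gives $d_\rho=0$ for all non-critical $\rho>\rho_0$. By Lemma \ref{le3.1} its series is $1-z$. Thus $\Xi_0=1-z$, and $\Xi_\Omega=(1-z)^{\chi(\Omega)}$ for every $\Omega$. By Lemma \ref{le3.1} again, $d_\rho$ is the coefficient of $z^k$ in $\Xi_\Omega/(1-z)$, which is $b_k$. \hfill$\square$

\section{Approximate solutions and the shadow system}
From now on $0<s<2$ and $\rho>0$ are fixed, and $k$ is a large integer. Define $\e$ by $k\rho_0\e^s=\rho$, and put
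\[
D=\e^{-1}\Omega,\qquad I=[1-\e,1+\e],\qquad L=M\log\frac1\e .
\]
Here $M$ is a large constant depending only on $N$ and $p$. It suffices to find $\omega\in I$ and $u>0$ with
\begin{equation}\label{4.1}
-\Delta u+\omega u=u^p\ \text{ in }D,\qquad u|_{\partial D}=0,\qquad\int_Du^2=k\rho_0 .
\end{equation}
Indeed, $\e^{-2/(p-1)}u(\cdot/\e)$ then solves \eqref{1.1} with $\lambda=\omega\e^{-2}$.

Constants $C,c>0$ are independent of $k$, of $\omega$ and of the positions of the peaks. We write $X\lesssim Y$ if $|X|\le\e^{-C_0}Y$ for large $k$, where $C_0$ depends only on $N$ and $p$, {\em and not on $M$}. For example, $k$, $|D|$ and $|\partial D|$ are all $\lesssim1$. Since $e^{-L}=\e^M$, such losses are absorbed by any fixed positive power of $e^{-L}$ once $M$ is large.

For $x=(x_1,\dots,x_k)\in D^k$ set
\[
r=\min_{i\ne j}|x_i-x_j|,\quad d_i=\dist(x_i,\partial D),\quad d=\min_id_i,\quad\ell=\min(r,2d,20L).
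\]
We work on $\mathcal X=\{(x,\omega)\in D^k\times I:\ \ell>L/2\}$. Let $Q_i=Q_\omega(\cdot-x_i)$, and define $U_i$ and $h_i$ by
\[
-\Delta U_i+\omega U_i=Q_i^p\ \text{ in }D,\qquad U_i|_{\partial D}=0,\qquad h_i=Q_i-U_i .
\]
The approximate solution is $U=\sum_iU_i$. Note that $e^{-\sqrt\omega\,t}$ is comparable to $e^{-t}$ for $0\le t\le C/\e$. The maximum principle gives $0<U_i<Q_i$. The boundary gradient estimate on unit balls then gives
\begin{equation}\label{4.2}
|\partial_\nu U_i|\le CQ_i\quad\text{on }\partial D .
\end{equation}
If $-\Delta h+\omega h=0$ in $D$, Green's formula reads
\begin{equation}\label{4.3}
\int_DQ_i^ph=\int_{\partial D}|\partial_\nu U_i|\,h .
\end{equation}

The interaction of a peak with the boundary, and that of two peaks, are measured by
\[
a_i=\int_DQ_i^ph_i,\qquad e_i=\int_{\partial D}(\partial_\nu U_i)^2,\qquad\beta(z)=\int_{\R^N}Q_\omega^p(y)Q_\omega(y+z)\,dy .
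\]
We put
\[
A=\frac12\sum_ia_i,\qquad H=\sum_ie_i,\qquad B=\sum_{i<j}\beta(x_i-x_j).
\]
By (F1), for $|z|\le\operatorname{diam}D$,
\begin{equation}\label{4.4}
c(1+|z|)^{-N}e^{-|z|}\le\beta(z)\le Ce^{-|z|},\qquad|\nabla\beta(z)|\le C\beta(z).
\end{equation}

\begin{lemma}\label{le4.1}
On $\mathcal X$ we have $c\,e_i\le a_i\le Cd_i^Ne^{-2d_i}$. If $d_i\le20L$, then also $e_i\ge cL^{-3N}e^{-2d_i}$.
\end{lemma}

\begin{proof}
By \eqref{4.3}, $a_i=\int_{\partial D}|\partial_\nu U_i|Q_i$. The first claim follows from \eqref{4.2}, because the part of $\partial D$ in a ball of radius $t$ has area at most $Ct^{N-1}$.

Let $d_i\le20L$, and let $x^*$ be the reflection of $x_i$ through its nearest boundary point. Since $\e L\to0$, the ball $B(x^*,d_i)$ does not meet $D$. Apply \eqref{4.3} to the fundamental solution $h$ of $-\Delta+\omega$ with pole $x^*$. The left side is at least $cL^{-N}e^{-2d_i}$. By the Cauchy--Schwarz inequality, the right side is at most $(Ce_iL^Ne^{-2d_i})^{1/2}$.
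\end{proof}

Solutions of \eqref{4.1} are critical points of
\[
J(u,\omega)=\int_D\Big(\frac12|\nabla u|^2+\frac\omega2u^2-\frac{u_+^{p+1}}{p+1}\Big)-\frac\omega2k\rho_0 .
\]
One free peak contributes
\[
\gamma(\omega)=\Big(\frac12-\frac1{p+1}\Big)\int_{\R^N}Q_\omega^{p+1}-\frac\omega2\rho_0,\qquad\text{and}\qquad\gamma'(\omega)=\frac{\rho_0}2\big(\omega^{-s/2}-1\big).
\]
As $s>0$, we have $\gamma(1)-\gamma(\omega)\ge c(\omega-1)^2$ on $I$.

\begin{lemma}\label{le4.2}
Let $M$ be large. For all large $k$ there is a function $\Phi\in C^1(\mathcal X)$ with the following properties.
\begin{enumerate}
\item Every interior critical point $(x,\omega)$ of $\Phi$ gives a positive solution $u$ of \eqref{4.1}, and $\|u-\sum_iQ_i\|_\infty\le\e$.
\item $\big|\Phi-k(\gamma(\omega)-\gamma(1))-A+B\big|\le\e e^{-\ell}$.
\item $\displaystyle\sum_i\Big|\nabla_{x_i}\Phi-\frac12\int_{\partial D}(\partial_\nu U_i)^2\nu+\nabla_{x_i}B\Big|\le\e e^{-\ell}$.
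\end{enumerate}
\end{lemma}

The proof is given in Section 6. We call $\nabla\Phi=0$ the shadow system of \eqref{4.1}. To leading order it reads
\[
\gamma'(\omega)=0,\qquad\frac12\int_{\partial D}(\partial_\nu U_i)^2\nu=\sum_{j\ne i}\nabla\beta(x_i-x_j),\quad1\le i\le k .
\]
So the repulsion of each peak by the boundary has to balance its attraction by the other peaks.

\section{Proof of Theorem \ref{th1.3}}
Put $\eta=e^{-10L}$. By Lemma \ref{le4.1} and \eqref{4.4},
\begin{equation}\label{5.1}
cH\le A\le CL^{4N}H+\eta^2,\qquad \e e^{-\ell}\le\e^{1/2}(H+B)+\eta^2 .
\end{equation}
In the upper bound for $A$, the peaks with $d_i>20L$ contribute at most $\eta^2$. The last inequality is checked separately for $\ell=r$, $\ell=2d$ and $\ell=20L$. Lemma \ref{le4.2}(2) now gives
\begin{equation}\label{5.2}
-2B-\eta^2\le\Phi+k\big(\gamma(1)-\gamma(\omega)\big)\le2A-\tfrac12B+\eta^2 .
\end{equation}

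Consider the compact set
\[
\mathcal K=\{(x,\omega)\in\mathcal X:\ r\ge L,\ d\ge L,\ |\Phi|\le\eta\}.
\]
Fix a smooth vector field $\xi$ on $\R^N$ that equals $\nabla\dist(\cdot,\partial\Omega)$ in $\Omega$ near $\partial\Omega$. Let $X$ be the field on $\mathcal X$ with components $X_i=\xi(\e x_i)$ and with zero $\omega$-component. The next lemma is the compactness property of the shadow system.

\begin{lemma}\label{le5.1}
For large $k$, every point of $\mathcal K$ satisfies $r>L$ and $\omega\notin\partial I$. If moreover $d\le2L$, then $\nabla\Phi\cdot X<0$.
\end{lemma}

\begin{proof}
On $\mathcal K$, \eqref{5.2} and Lemma \ref{le4.1} give
\begin{equation}\label{5.3}
\tfrac12B+k\big(\gamma(1)-\gamma(\omega)\big)\le2A+2\eta\lesssim e^{-2L}.
\end{equation}
If $r=L$, then $B\ge cL^{-N}e^{-L}$. If $\omega\in\partial I$, then $\gamma(1)-\gamma(\omega)\ge c\e^2$. Both contradict \eqref{5.3}.

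Now let $d\le2L$. Then $H\ge cL^{-3N}e^{-4L}$, so $\eta=o(H)$. By \eqref{5.3} and \eqref{5.1},
\begin{equation}\label{5.4}
B\le CL^{4N}H .
\end{equation}
If $y\in\partial D$ and $|y-x_i|\le20L$, then $\nu(y)\cdot X_i\le-\frac12$. At the other boundary points $(\partial_\nu U_i)^2\le Ce^{-40L}$. Therefore
\[
\frac12\sum_i\int_{\partial D}(\partial_\nu U_i)^2\,\nu\cdot X_i\le-\frac14H+\eta^2 .
\]
On the other hand, $|X_i-X_j|\le C\e|x_i-x_j|$. We use \eqref{4.4} and treat the pairs with $|x_i-x_j|>30L$ separately. This gives
\[
\Big|\sum_iX_i\cdot\nabla_{x_i}B\Big|=\Big|\sum_{i<j}\nabla\beta(x_i-x_j)\cdot(X_i-X_j)\Big|\le C\e LB+\eta^2 .
\]
By Lemma \ref{le4.2}(3), \eqref{5.1} and \eqref{5.4},
\[
\nabla\Phi\cdot X\le-\tfrac14H+C\e^{1/2}L^{4N}H+C\eta^2<0 .\qedhere
\]
\end{proof}

The topology of $\Omega$ enters through the following standard fact. Write $m=m(\Omega)$. Since $m>s>0$, we have $m\ge1$.

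\begin{lemma}\label{le5.2}
There are a finite field $\mathbb F$ and a smooth map $g:\overline\Omega\to S^m$ such that $\alpha=g^*[S^m]$ is nonzero in $H^m(\overline\Omega;\mathbb F)$.
\end{lemma}

\begin{proof}
The group $H^m(\overline\Omega;\mathbb Z)$ is finitely generated and nonzero. So it contains a class that is not divisible by some prime, and its reduction modulo that prime is nonzero. The obstructions to writing this integral class as $g^*[S^m]$ lie in $H^{j+1}(\overline\Omega;\pi_j(S^m))$ with $j>m$. These groups vanish, by the maximality of $m$ and the universal coefficient theorem. Finally we approximate $g$ by a smooth map.
\end{proof}

\noindent{\em Proof of Theorem \ref{th1.3}.} By Lemmas \ref{le4.2} and \ref{le5.1}, it is enough to show that $\Phi$ has a critical point in $\mathcal K$ for every large $k$. Suppose it has none.

By Lemma \ref{le5.1} and a partition of unity, there is a smooth field $Y$ near $\mathcal K$ such that $\nabla\Phi\cdot Y<0$ on $\mathcal K$ and $Y=X$ where $d\le\frac32L$. Let $\psi\ge0$ be smooth, supported in $(-\eta,\eta)$, and equal to $1$ on $[-\frac\eta2,\frac\eta2]$. Put
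\[
D(t)=\{y\in D:\ \dist(y,\partial D)\ge t\}.
\]
Since $\mathcal K$ does not meet $\{r=L\}$, the field $\psi(\Phi)Y$ on $\mathcal K$ extends by zero to a Lipschitz field on $D(L)^k\times I$. It vanishes for $\omega\in\partial I$, and it does not decrease $d_i$ when $d_i\le\frac32L$. Its forward flow $f_t$ therefore preserves $D(L)^k\times I$ and fixes $D(L)^k\times\partial I$.

Let $\mathcal Z=D(20L)^k\times I$. On $\mathcal Z\cap\{r\ge L\}$ we have $A\le\eta^2$, so $\Phi<\eta/2$ by \eqref{5.2}. Along the flow, $\Phi$ decreases at a uniform rate as long as $|\Phi|\le\eta/2$. Hence for some $T$,
\begin{equation}\label{5.5}
\text{every point of }f_T(\mathcal Z)\text{ satisfies }r\le L\text{ or }\Phi\le-\eta/2 .
\end{equation}

Choose $y_1,\dots,y_k\in S^m$ with mutual distances at least $ck^{-1/m}$, and define
\[
\mathcal G(x,\omega)=\big(g(\e x_1),\dots,g(\e x_k),\omega\big)\in(S^m)^k\times I .
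\]
Suppose $(x,\omega)\in D(L)^k\times I$ and $\mathcal G(x,\omega)=(y_1,\dots,y_k,1)$. Since $g$ is Lipschitz and $s<m$,
\[
r\ge c\e^{-1}k^{-1/m}\ge c\e^{\frac sm-1}>30L .
\]
Then $B\le\eta^2$, and \eqref{5.2} gives $\Phi\ge-3\eta^2>-\eta/2$. By \eqref{5.5}, the map of pairs
\[
\mathcal G\circ f_T:\ \big(\mathcal Z,\ D(20L)^k\times\partial I\big)\to\big((S^m)^k\times I,\ (S^m)^k\times\partial I\big)
\]
therefore omits the interior point $(y_1,\dots,y_k,1)$. So it pulls the fundamental cohomology class back to zero.

But this map is homotopic, as a map of pairs, to the product map $\mathcal G$. The inclusion $\e D(20L)\subset\overline\Omega$ is a homotopy equivalence for large $k$. Hence $\mathcal G$ pulls the fundamental class back to $\alpha\times\dots\times\alpha\times[I]$, which is nonzero by the K\"unneth formula over $\mathbb F$. This is a contradiction.

The resulting solutions of \eqref{1.1} have $\lambda=\omega\e^{-2}=(1+o(1))(k\rho_0/\rho)^{2/s}\to\infty$. So infinitely many of them are distinct. \hfill$\square$

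\section{Proof of Lemma \ref{le4.2}}
In this section $O_*(Y)$ denotes a quantity that is $\lesssim Y$. The symbol $\partial$ denotes the derivative with respect to one coordinate of the point $x_i$. We put
\[
\sigma=\min\big(p-1,\tfrac12\big),\quad\tau=e^{-\ell/2},\quad q_i(y)=e^{-|y-x_i|},\quad\mu_i=\min(q_i,\tau^2/q_i).
\]
Note that $\tau\le\e^{M/4}$. Since $q_i\le1$, $\mu_i\le\tau$ and $q_i\mu_i\le\tau^2$, we have
\begin{equation}\label{6.1}
q_i^{p-1}\mu_i\le\tau^{1+\sigma},\qquad q_i^{p-1}\mu_i^2+q_i\mu_i^p\le2\tau^{2+\sigma}.
\end{equation}
Let $D_i$ be the set of points of $D$ for which $x_i$ is the nearest of $x_1,\dots,x_k$. On $\R^N\setminus D_i$ we have $|y-x_i|\ge\ell/2$.

\medskip
\noindent{\em Step 1. Pointwise estimates.} On $D_i$ we have $q_j\le\mu_i$ for $j\ne i$. In $B(x_i,d_i)$ we compare $h_i$ with the regular radial solution of $-\Delta h+\omega h=0$ that equals $Q_i$ on the boundary sphere. This gives $h_i\lesssim e^{-2d_i}/q_i$. Outside that ball the same bound follows from $h_i\le Q_i$. Hence
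\begin{equation}\label{6.2}
h_i+\sum_{j\ne i}Q_j\lesssim\mu_i\lesssim Q_i\quad\text{on }D_i .
\end{equation}
In particular $w_i:=U-Q_i$ satisfies $w_i\lesssim\mu_i$ on $D_i$, and $U\le C$. From $|\nabla Q|\le CQ$ and the maximum principle,
\begin{equation}\label{6.3}
|\partial U_i|\le CU_i,\qquad|\partial h_i|\le Ch_i .
\end{equation}

Let $E=-\Delta U+\omega U-U^p=\sum_jQ_j^p-U^p$. For $t\ge-1$,
\[
|(1+t)^p-1-pt|\le Ct^2(1+|t|)^p,\qquad|(1+t)^{p-1}-1|\le C|t|(1+|t|)^p .
\]
We apply these with $t=w_i/Q_i$. By \eqref{6.2},
\begin{equation}\label{6.4}
E=-pQ_i^{p-1}w_i+O_*\big(q_i^{p-2}\mu_i^2+\mu_i^p\big)=O_*\big(q_i^{p-1}\mu_i\big)\quad\text{on }D_i .
\end{equation}
Likewise, by \eqref{6.3}, the function $\partial E=pQ_i^{p-1}\partial Q_i-pU^{p-1}\partial U_i$ is $O_*(q_j^{p-1}\mu_j)$ on each $D_j$. So \eqref{6.1} gives
\begin{equation}\label{6.5}
\|E\|_\infty+\|\partial E\|_\infty\lesssim\tau^{1+\sigma}.
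\end{equation}

We also claim that
\begin{equation}\label{6.6}
\int_DQ_i^ph_j\lesssim\tau^{2+\sigma}\qquad\text{for }i\ne j .
\end{equation}
By \eqref{4.2} and \eqref{4.3}, the integral is at most $C\int_{\partial D}q_iq_j$. So it suffices to show that $|y-x_i|+|y-x_j|\ge\frac75\ell$ for $y\in\partial D$. We may assume that this sum is at most $2\ell\le40L$. In $B(y,100L)$ the domain $D$ differs from a half-space by a layer of width $O(\e L^2)$. Thus $x_i$ and $x_j$ lie on the same side of the tangent plane at $y$, at height at least $\ell/2-o(1)$. Reflecting $x_j$ in that plane, we see that the sum is at least $(\ell^2+(\ell-o(1))^2)^{1/2}\ge\frac75\ell$.

\medskip
\noindent{\em Step 2. The energy of $U$ and its derivative.} We have
\[
J(U,\omega)+\frac\omega2k\rho_0=\int_D\Big(\frac12U\sum_jQ_j^p-\frac{U^{p+1}}{p+1}\Big).
\]
By \eqref{6.1} and \eqref{6.2}, the integrand on $D_i$ equals
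\[
\Big(\frac12-\frac1{p+1}\Big)Q_i^{p+1}-\frac12Q_i^pw_i+O_*(\tau^{2+\sigma}).
\]
The integral of $Q_i^{p+1}$ over $\R^N\setminus D_i$ is $O_*(\tau^{2+\sigma})$, and so is that of $Q_i^pQ_j$ over $\R^N\setminus D$. On $D_j$ with $j\ne i$ we have $Q_i^pw_i\lesssim\mu_j^pq_j\le\tau^{2+\sigma}$. Since $w_i=\sum_{j\ne i}(Q_j-h_j)-h_i$, these bounds and \eqref{6.6} yield
\begin{equation}\label{6.7}
J(U,\omega)=k\gamma(\omega)+A-B+O_*(\tau^{2+\sigma}).
\end{equation}

Next, by \eqref{6.1}--\eqref{6.4}, the product $E\,\partial U_i$ equals $-\partial(Q_i^p)w_i+O_*(\tau^{2+\sigma})$ on $D_i$, and it is $O_*(\tau^{2+\sigma})$ on the other $D_j$. Since $|\partial(Q_i^p)|\le CQ_i^p$, the same bounds as before give
\[
\int_DE\,\nabla_{x_i}U_i=\int_D\nabla_{x_i}(Q_i^p)\,h_i-\nabla_{x_i}B+O_*(\tau^{2+\sigma}).
\]
Write $h_i=Q_i-U_i$. The integral of $\nabla_{x_i}(Q_i^p)Q_i$ over $\R^N$ vanishes, so its integral over $D$ is $O_*(\tau^{2+\sigma})$. Integration by parts gives
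\[
-\int_D\nabla_{x_i}(Q_i^p)\,U_i=-\int_DQ_i^p\nabla U_i=\int_D(\Delta U_i-\omega U_i)\nabla U_i=\frac12\int_{\partial D}(\partial_\nu U_i)^2\nu .
\]
Therefore
\begin{equation}\label{6.8}
\int_DE\,\nabla_{x_i}U_i=\frac12\int_{\partial D}(\partial_\nu U_i)^2\nu-\nabla_{x_i}B+O_*(\tau^{2+\sigma}).
\end{equation}

\medskip
\noindent{\em Step 3. The reduction.} Fix a smooth radial function $\zeta\ge0$, $\zeta\not\equiv0$, supported in the unit ball. Put $Z_{il}=(\zeta\,\partial_lQ)(\cdot-x_i)$ for $1\le l\le N$, and $\mathcal L=-\Delta+\omega-pU^{p-1}$. We claim that the problem
\begin{equation}\label{6.9}
\mathcal L\phi=f+\sum_{i,l}\kappa_{il}Z_{il},\qquad\phi|_{\partial D}=0,\qquad\int_D\phi Z_{il}=0\ \text{ for all }i,l,
\end{equation}
has a unique solution $(\phi,\kappa)$, and that $\|\phi\|_\infty+\max|\kappa_{il}|\le C\|f\|_\infty$.

By the Fredholm alternative it suffices to prove the estimate. Suppose that $\|\phi\|_\infty+\max|\kappa_{il}|=1$ and $\|f\|_\infty\to0$ along a sequence $k\to\infty$. By \eqref{6.2} there is a fixed $R\ge1$ such that $\omega-pU^{p-1}\ge\frac12$ outside the balls $B(x_i,R)$. By the maximum principle there is an index $i$, depending on $k$, with
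\[
\sup_{B(x_i,R)}|\phi|+\max_l|\kappa_{il}|\ge c .
\]
After translating by $x_i$, a subsequence converges to a nonzero pair $(\phi,\kappa)$ with $\phi$ bounded and
\[
-\Delta\phi+\phi-pQ^{p-1}\phi=\sum_l\kappa_l\,\zeta\,\partial_lQ\ \text{ in }\R^N,\qquad\int\phi\,\zeta\,\partial_lQ=0 .
\]
Testing with $\partial_lQ$ gives $\kappa=0$. Then (F2) gives $\phi=0$, a contradiction. The claim follows.

Let $\mathcal N(\phi)=(U+\phi)_+^p-U^p-pU^{p-1}\phi$. On the ball $\|\phi\|_\infty\le t\le1$, its Lipschitz constant is at most $Ct^\sigma$. The contraction principle therefore solves \eqref{6.9} with $f=-E+\mathcal N(\phi)$, and by \eqref{6.5},
\begin{equation}\label{6.10}
\|\phi\|_\infty+\max|\kappa_{il}|\lesssim\tau^{1+\sigma}.
\end{equation}
The function $u=U+\phi$ satisfies
\begin{equation}\label{6.11}
-\Delta u+\omega u-u_+^p=\sum_{j,l}\kappa_{jl}Z_{jl}.
\end{equation}
By the implicit function theorem and elliptic regularity, $\phi\in C(\overline D)\cap H_0^1(D)$ is a $C^1$ function of $(x,\omega)$. We define
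\[
\Phi(x,\omega)=J(U+\phi,\omega)-k\gamma(1).
\]

\medskip
\noindent{\em Step 4. Conclusion.} Let $J'$ denote the derivative in $u$. By \eqref{6.11}, $J'(u,\omega)\phi=0$. The trapezoidal rule is exact for the quadratic part of $J$, so
\[
J(u,\omega)-J(U,\omega)=\frac12\int_DE\phi+O\Big(\int_D\phi^2\Big)=O_*(\tau^{2+2\sigma}).
\]
With \eqref{6.7}, this proves (2) with the error $O_*(\tau^{2+\sigma})$.

Differentiating the constraints in \eqref{6.9} and using \eqref{6.11}, we get
\begin{equation}\label{6.12}
\partial\Phi=\sum_{j,l}\kappa_{jl}\int_DZ_{jl}\,\partial U_i-\sum_l\kappa_{il}\int_D\phi\,\partial Z_{il}.
\end{equation}
The last sum is $O_*(\tau^{2+2\sigma})$. Since $\mathcal L\,\partial U_i=\partial E$, the first sum equals
\[
J'(u,\omega)\,\partial U_i=\int_DE\,\partial U_i+\int_D\phi\,\partial E-\int_D\mathcal N(\phi)\,\partial U_i .
\]
We have $|\mathcal N(\phi)|\le CU^{p-2}\phi^2$ if $p\le2$, and $|\mathcal N(\phi)|\le C\phi^2$ if $p\ge2$. In both cases $|\mathcal N(\phi)\,\partial U_i|\le C\phi^2$, by \eqref{6.3}. So \eqref{6.5}, \eqref{6.8} and \eqref{6.10} prove (3) with the error $O_*(\tau^{2+\sigma})$. Since $\tau^{2+\sigma}\le\e^{\sigma M/4}e^{-\ell}$, both errors are at most $\e e^{-\ell}$ when $M$ is large.

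Finally, \eqref{6.12} expresses $\nabla_x\Phi$ as a square matrix applied to $\kappa$. Its diagonal blocks are $-\big(\int\zeta(\partial_1Q)^2\big)\mathrm{Id}+o(1)$. Its other entries are $O(e^{-\ell})$, and $ke^{-\ell}\to0$. So the matrix is invertible, and $\nabla_x\Phi=0$ implies $\kappa=0$. Then $u$ solves the equation in \eqref{4.1}, and $u>0$ by the maximum principle. At such a point $\partial_\omega\Phi=\frac12(\int_Du^2-k\rho_0)$, so $\partial_\omega\Phi=0$ is the mass constraint. The bound on $u-\sum_iQ_i$ follows from \eqref{6.2} and \eqref{6.10}. This proves (1). \hfill$\square$

\end{document}
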